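\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\fra}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent{\tt Step #1:}}

\title{Recurrence and transience\\ for monotone symmetric jump rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a random walk which crosses each edge $e$ of a graph at a
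deterministic rate $c_t(e)$, so that the counting measure is invariant at all
times. Amir, Benjamini, Gurel-Gurevich and Kozma asked whether such a walk
inherits recurrence and transience from static networks when the rates are
monotone in $t$. We show that the answer is no. For every $0<\theta<1$ there
is a transient graph of degree at most $4$ on which the walk becomes recurrent
if the rates of certain edges drop, once and at times fixed in advance, from
$1$ to $\theta$. There is also a recurrent graph on which it becomes transient.
For increasing rates no such reversal is possible.
\end{abstract}


\section{Introduction}
\label{intro}

This article is about a question of Amir, Benjamini, Gurel-Gurevich and Kozma
on random walks in a changing environment. It asks whether Rayleigh's
principle survives when the conductances vary monotonically in time and the
invariant measure does not vary at all. Let $G=(V,E)$ be an infinite,
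connected, locally finite graph, and let
$$
c_t:E\to(0,\infty),\qquad t\ge0,
$$
be deterministic. We denote by $X$ the Markov process which, at time $t$, jumps
from $x$ to a neighbour $y$ at rate $c_t(xy)$. Its distribution solves
$\dot u(t)+A(t)u(t)=0$, where $A(t)$ is associated with the symmetric form
\begin{equation}
\label{form}
\fra(t;f,g)=\sum_{xy\in E}c_t(xy)\bigl(f(x)-f(y)\bigr)\bigl(g(x)-g(y)\bigr)
\end{equation}
on the fixed space $\ell^2(V)$. We call $X$ {\em recurrent} if almost surely it
visits every vertex infinitely often, and {\em transient} if almost surely it
visits every vertex finitely often. If $c_t=c$ does not depend on $t$, we apply
these words to $c$ itself. In that case one has the following classical
comparison.

\medskip

\noindent
{\bf Theorem} (Rayleigh).
{\it Let $c\le c'$. If $c'$ is recurrent, then so is $c$.}

\medskip

Since multiplication by a constant is a change of time, all conductances
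between $\theta c$ and $c$, where $\theta>0$, have the same type. For
time-dependent rates there are four corresponding statements.

\medskip

\noindent
{\bf Problem.} Assume that $c_t$ converges monotonically to
$c_\infty:E\to(0,\infty)$. Are the following implications true on every graph?
\begin{itemize}
\item[(I1)] If $c_t$ increases and $c_\infty$ is recurrent, then $X$ is recurrent.
\item[(I2)] If $c_t$ increases and $c_0$ is transient, then $X$ is transient.
\item[(D1)] If $c_t$ decreases and $c_\infty$ is transient, then $X$ is transient.
\item[(D2)] If $c_t$ decreases, $c_0$ is recurrent and $c_\infty\ge\theta c_0$
for some $\theta>0$, then $X$ is recurrent.
\end{itemize}

These statements were first considered in \cite{ABGK} for the walk in discrete
time which chooses its $t$-th step proportionally to $c_t$. There all four are
proved on the half-line, (I1) and (D1) are proved on trees, and the general
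case is stated as Conjecture~7.1; see also Dembo, Huang and Sidoravicius
\cite{DHS} for growing subgraphs. That conjecture has recently been decided,
see Li and Park \cite{LP26} and Moumeni \cite{Mo26}: it is true for increasing
conductances and false for decreasing ones. In that model, however, the
reversing measure $x\mapsto\sum_yc_t(xy)$ changes together with the
conductances, and a changing measure can create a drift even on $\ZZ$ (see
\cite[Section~3]{ABGK} and Huang and Kumagai \cite{HK}).

The case of a fixed measure is raised separately in \cite[Section~7]{ABGK},
both for the process $X$ above and, as Question~7.4, in discrete time. Here
much is known in the positive direction. If the rates lie between two positive
constants, then on $\ZZ^d$ two-sided Gaussian bounds hold whatever the
dependence on time (Giacomin, Olla and Spohn \cite{GOS}, Delmotte and Deuschel
\cite{DD}). For constant or increasing measures, heat kernel bounds follow from
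isoperimetric inequalities \cite{DHMP} or from volume doubling and Poincar\'e
inequalities \cite{DHZ}. Park and Ray \cite{PR} treat arbitrary graphs under a
summability condition on the changes of all the resistances. To our knowledge
(D1) and (D2) have remained open for the process $X$.

We prove that both are false, already for bounded degree and for arbitrarily
small changes of the rates. Given $0<\theta<1$, we construct two graphs of
degree at most $4$, each with decreasing rates satisfying
$$
c_0(e)=1,\qquad c_t(e)\in\{1,\theta\}\qquad(e\in E,\ t\ge0).
$$
On the first graph every $c_t$ is recurrent and $X$ is transient. On the second
every $c_t$ is transient and $X$ is recurrent (Theorem~\ref{main}). The same
construction works in discrete time with symmetric transition matrices
(Theorem~\ref{discrete}). So that all four implications are decided, we also
include a short proof of (I1) and (I2). This is the continuous time counterpart
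of the positive results in \cite{LP26,Mo26}, and we claim no novelty for it.

Both examples are assembled from one finite network, which we call a valve
(Section~\ref{valves}). Its effective conductance is negligible compared with
the conductance of its entrance. Nevertheless, if its edges are weakened in the
right order, a walker who has entered it leaves at the other end with
probability close to~$1$. That modulated barriers can transport a diffusing
particle is familiar from the theory of ratchets \cite{Re}. What is needed here
is an unbounded effect, although each edge may be changed only once and only
slightly. In Section~\ref{nonaut} we show how traps synchronize the walker with
a deterministic timetable, and in Section~\ref{examples} we put the valves
together.


\section{Networks, forms and effective conductance}
\label{networks}

We recall some facts on static networks, for which we refer to
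\cite[Chapter~2]{LyP}. A {\em network} $(G,c)$ is a connected, locally finite
graph, possibly with parallel edges, together with conductances $c(e)>0$. The
{\em $c$-walk} is the Markov chain which leaves a vertex along an incident edge
chosen proportionally to $c$. We write $\fra$ for the form \eqref{form} with
$c_t=c$. The {\em effective conductance} between a vertex $x$ and a set
$Z\not\ni x$ is
\begin{equation}
\label{dirichlet}
\cC_c(x,Z)=\inf\bigl\{\fra(f,f):f(x)=0,\ f=1\mbox{ on }Z\bigr\}.
\end{equation}
It is increasing in $c$, and it does not decrease when vertices are identified.
An infinite network is recurrent if and only if $\cC_c(x,V\setminus F)\to0$ as
the finite set $F$ increases to $V$. A finite subnetwork which is attached to
the rest at two vertices only may be replaced by a single edge carrying its
effective conductance.

We will often use the following rule. Suppose that a finite network is a union
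of subnetworks which have only the vertex $x$ in common, and that the $i$-th one
contains a (possibly empty) target set $Z_i\not\ni x$. Then the $c$-walk from $x$
satisfies
\begin{equation}
\label{parallel}
\PP\bigl(\mbox{the first target reached lies in }Z_i\bigr)
=\frac{\cC_c(x,Z_i)}{\sum_j\cC_c(x,Z_j)}.
\end{equation}

Finally, let $D\subsetneq V$ be finite. We identify $\RR^D$ with the functions
vanishing outside $D$. The restriction of $\fra$ to $\RR^D$ is given by a
positive definite matrix, whose inverse is the {\em Green function} $g^D_c$.
One has
\begin{equation}
\label{green}
0\le g_c^D(x,y)\le g_c^D(y,y)=\cC_c(y,V\setminus D)^{-1}.
\end{equation}
The $c$-walk from $x$ leaves $D$ through a given boundary edge $e$ at $y\in D$
with probability $g_c^D(x,y)\,c(e)$.


\section{Non-autonomous rates}
\label{nonaut}

In all that follows $c_t(e)$ lies between two positive numbers which do not
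depend on $t$. Hence a given edge is taken with probability bounded below each
time $X$ leaves one of its endpoints. Almost surely, therefore, either all
vertices are visited infinitely often or none is, and it suffices to count the
visits to one vertex $o$. If the rates are unbounded, $X$ denotes the minimal
process. We begin with increasing rates.

\begin{proposition}
\label{increasing}
The implications {\rm(I1)} and {\rm(I2)} hold.
\end{proposition}

\begin{proof}
Let $X$ start at time $s$ from a vertex $x$ of a finite set $D$, and let $\tau$
be the minimum of its exit time from $D$ and a fixed $T>s$. Our bounds will
involve only $c_0$ and $c_\infty$. Approximating $c_t$ by
$\int_0^1c_{t+\varepsilon r}\,{\rm d}r$, we may thus assume that the rates are
Lipschitz in $t$. In this proof the sum \eqref{form} runs over the edges which
meet $D$, and $A(t)$ is the corresponding matrix on $\RR^D$.

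Let $u(t)\in\RR^D$ be the distribution of $X$ killed outside $D$ and let
$v(t)=A(t)^{-1}u(t)$. Given $f\in\RR^D$, let $h(t)$ solve
$\fra(t;h(t),\phi)=\langle f,\phi\rangle$ for all $\phi\in\RR^D$, with prescribed
values outside $D$ which do not depend on $t$. Put
$J(t)=\fra(t;h(t),h(t))-2\langle f,h(t)\rangle$. Differentiation gives
$$
\langle u,\dot h\rangle=-\dot\fra(v,h),\qquad
\frac{\rm d}{{\rm d}t}\langle u,v\rangle=-2\|u\|^2-\dot\fra(v,v),\qquad
\dot J=\dot\fra(h,h).
$$
The form $\dot\fra$ is non-negative. By Dynkin's formula and the Cauchy--Schwarz
inequality,
\begin{align}
\EE\Bigl[h(\tau)(X_\tau)+\int_s^\tau f(X_t)\,{\rm d}t\Bigr]
&=h(s)(x)-\int_s^T\dot\fra(v,h)\,{\rm d}t\nonumber\\
&\le h(s)(x)+g_{c_s}^D(x,x)^{1/2}\bigl(J(T)-J(s)\bigr)^{1/2}.
\label{dynkin}
\end{align}

For (I2) take $o\in D$, $f=1_{\{o\}}$ and $h=0$ outside $D$. Then
$h(t)=g_{c_t}^D(\cdot,o)$ and $J(t)=-g_{c_t}^D(o,o)$. So \eqref{dynkin} is at most
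$2\bigl(g^D_{c_0}(x,x)g^D_{c_0}(o,o)\bigr)^{1/2}$, which is bounded independently
of $D$ and $T$. The expected time spent at $o$ is finite, and so is the expected
number of jumps from $o$.

For (I1) take $D=F\setminus\{o\}$, where $F$ is finite and contains $o$, its
neighbours and $x\ne o$. Let $f=0$, $h(o)=0$ and $h=1$ outside $F$. Then
$J(t)=\cC_{c_t}(o,V\setminus F)$. By \eqref{dirichlet}, \eqref{green} and
\eqref{dynkin}, the probability of leaving $F$ before reaching $o$ is at most
$$
2\bigl(\cC_{c_\infty}(o,V\setminus F)/\cC_{c_0}(o,\{x\})\bigr)^{1/2},
$$
which tends to $0$ as $F\uparrow V$. Thus $X$ reaches $o$ almost surely from
every vertex and every starting time.
\end{proof}

For decreasing rates we first work with an idealized walk, in which the
environment waits for the walker.

\begin{definition}
\label{schedule}
A {\em schedule} on a network $(G,c)$ consists of a finite or infinite sequence
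of disjoint finite sets of vertices $B_1,B_2,\dots$, called {\em classes}, and of
conductances $c\ge c^1\ge c^2\ge\cdots$. It is a {\em $\theta$-schedule} if
$c^k(e)\in\{c(e),\theta c(e)\}$ for all $k$ and $e$. In {\em phase $k$}, also
called the phase of $B_k$, the vertices of $D_k=B_1\cup\dots\cup B_k$ are
{\em open} and all others are {\em closed}.

The {\em scheduled walk} runs through the phases in order. In phase $k$ it
performs the $c^k$-walk until it is at a closed vertex. In particular it makes
no step in that phase if it is at a closed vertex already.
\end{definition}

The next proposition says that such a walk can be imitated by rates which are
fixed in advance. A closed vertex is modelled by a trap which has not yet
released the walker.

\begin{proposition}
\label{realize}
Let $0<\theta<1$. Let $(G,c)$ be an infinite network of degree at most $3$ whose
resistances $1/c(e)$ are dyadic rationals, with a $\theta$-schedule whose classes
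cover $V$. Let $o\in V$. Then there exist an infinite connected simple graph
$\widehat G$ of degree at most $4$ and decreasing rates $\hat c_t$ on it, with
$\hat c_0=1$ and values in $\{1,\theta\}$, such that the following holds.
\begin{enumerate}
\item
The constant conductance $1$ on $\widehat G$ has the same type as $c$.
\item
If, for every starting vertex and starting phase, the scheduled walk almost
surely visits $o$ infinitely (respectively finitely) often, then the process $X$
with rates $\hat c_t$ is recurrent (respectively transient).
\end{enumerate}
\end{proposition}

\begin{proof}
There are three steps.

\step{1} We construct the graph. Write $1/c(e)=\ell_e2^{-j_e}$ with integers
$\ell_e\ge3$ and $j_e\ge0$. For $v\in B_k$ choose an integer $d_v$, larger than
$j_e$ for all edges $e$ at $v$, such that
\begin{equation}
\label{dv}
2^{-d_v}\sum_{e\ni v}c(e)\le2^{-k}.
\end{equation}
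Replace $v$ by a copy of $\{0,1\}^{d_v}$, called the {\em fibre} over $v$. Replace
each edge $e=vw$ by a {\em wire}. This is a sequence of layers, each consisting
of all binary words of a given length, the successive lengths being
$$
d_v,\ d_v,\ d_v-1,\dots,\ j_e+1,\
\underbrace{j_e,\dots,j_e}_{\ell_e-1\text{ times}},\ j_e+1,\dots,\ d_w-1,\ d_w,\ d_w .
$$
The first and last layers are the fibres over $v$ and $w$. Words in consecutive
layers are joined if one is a prefix of the other. Finally, join each vertex of a
fibre over $B_k$ by one edge to the root of its own complete binary tree of depth
$n_k$, to be chosen below. These trees are the {\em traps}. All degrees are at
most $4$. We let $\widehat G$ be a connected component of the resulting graph.

For times $1=t_1<t_2<\cdots$, also chosen below, all edges of the wire $e$ get
the rate $c^k(e)/c(e)$ on $[t_k,t_{k+1})$. All other rates are $1$.

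At any time the edges of a wire have a common rate. So inside a wire the jumps
of $X$ are those of simple random walk, and the layer index is a birth and death
chain. The conductance between two consecutive layers is the number of edges
joining them. The reciprocals of these numbers add up to
$$
2^{-j_e}+(\ell_e-2)2^{-j_e}+2^{-j_e}=1/c(e),
$$
and the first of them is $2^{-d_v}$. Call an excursion from a fibre a
{\em passage} if it ends in another fibre. It follows that, while $X$ is in the
fibre over $v$ at a time $t\in[t_k,t_{k+1})$,
\begin{equation}
\label{passage}
\mbox{passages through the wire $e$ start at rate }2^{-d_v}c^k(e).
\end{equation}
If all rates are $1$, the same holds with $c$ in place of $c^k$. In that case the
passages form a $c$-walk on $G$. Since the fibres are finite, this proves~1.

\step{2} We choose $n_1,t_2,n_2,t_3,\dots$ in this order. The walk which enters
an infinite binary tree at its root never comes back with probability
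$\frac12$. Given $t_k$, we can therefore choose $n_k$ so large that a stay in a
trap of depth $n_k$ lasts longer than $t_k$ with probability at least $\frac14$.
At most one such long stay begins before time $t_k$. Hence the expected number of
entries into traps over $B_k$ before $t_k$ is at most $4$. From a fibre these
entries occur at rate $1$. By \eqref{dv} and \eqref{passage}, the event
$$
F_k:=\{\mbox{a passage from a fibre over $B_k$ starts before time }t_k\}
$$
has probability at most $4\cdot2^{-k}$.

Let $\widehat D_k$ consist of the fibres over $D_k$, their traps, and the
interiors of all wires with an endpoint in $D_k$. This finite set does not depend
on $n_j$ for $j>k$. Choose an integer $t_{k+1}>t_k$ such that, whatever the
position at time $t_k$, the event
$$
F_k':=\{X_t\in\widehat D_k\mbox{ for all }t\in[t_k,t_{k+1}]\}
$$
has probability at most $2^{-k}$. Let $\Omega_k$ be the event that none of $F_j$,
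$F_j'$ with $j\ge k$ occurs. Then $\PP(\Omega_k)\to1$.

\step{3} We compare $X$ with the scheduled walk. Let $\tau_j$ be the first time
$t\ge t_j$ at which $X$ is in a fibre, and let $z_j\in V$ be the base of this
fibre. Suppose that $\Omega_k$ occurs and that $j\ge k$. If $z_j\notin D_j$, then
no passage from this fibre starts before $t_{j+1}$. So there is no passage
between $\tau_j$ and $\tau_{j+1}$, and $z_{j+1}=z_j$. If $z_j\in D_j$, then $X$
stays in $\widehat D_j$ during $[t_j,\tau_j]$. Since $F_j'$ does not occur, it then
reaches a fibre over a vertex outside $D_j$ by time $t_{j+1}$. No passage from that
fibre starts before $t_{j+1}$, so this vertex is $z_{j+1}$.

The rates are constant on $[t_j,t_{j+1})$. By \eqref{passage} and the strong
Markov property, the passages made between $\tau_j$ and $t_{j+1}$ are an initial
piece of a $c^j$-walk from $z_j$. We complete these pieces by independent steps
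where necessary. This gives a scheduled walk, started at $z_k$ in phase $k$, which
on $\Omega_k$ coincides with the sequence of all passages after $\tau_k$. Under
the hypothesis of~2, the fibre over $o$ is therefore visited infinitely
(respectively finitely) often with probability at least $\PP(\Omega_k)$. Letting
$k\to\infty$ finishes the proof.
\end{proof}


\section{Valves}
\label{valves}

We now come to the main construction. We fix $0<\theta<1$.

\begin{definition}
\label{defvalve}
Let $0<\eta<1$. An {\em $\eta$-valve} is a finite network with two vertices $a$
and $b$ of degree $1$, together with a $\theta$-schedule whose classes cover
exactly the remaining vertices, such that
\begin{itemize}
\item[(a)] the edge at $a$ has conductance $1$, initially and in all phases;
\item[(b)] the initial conductances satisfy $\cC_c(a,\{b\})<\eta$;
\item[(c)] the scheduled walk started in phase $1$ at the neighbour of $a$ ends
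at $b$ with probability greater than $1-\eta$.
\end{itemize}
\end{definition}

If no edge were weakened, the probability in (c) would be equal to
$\cC_c(a,\{b\})$. So for small $\eta$ the conditions (b) and (c) would be far from
compatible.

\begin{theorem}
\label{valve}
For every $0<\eta<1$ there exists an $\eta$-valve of degree at most $3$ whose
resistances are dyadic rationals.
\end{theorem}

The proof rests on a scheduled walk on a tree which can be computed exactly.
Assume for the moment that $\theta\ge\frac9{10}$, and put
$$
\kappa=\frac2{1+\theta},\qquad\lambda=\frac{1+\kappa}2,\qquad
\mbox{so that}\quad1<\lambda\le\frac{39}{38}.
$$
Let $n,L\ge1$ and let $\cT$ be the tree of words $x$ of length $|x|\le L$ in the
letters $1,\dots,n$. Its root is the empty word $\varnothing$, and $\cT_v$ denotes
the subtree of words beginning with $v$. Define
\begin{equation}
\label{defc}
C_\varnothing=1,\qquad c_{vi}=2^{i-1}C_v,\qquad C_{vi}=\frac{c_{vi}}{2\lambda}
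\qquad(1\le i\le n).
\end{equation}
The edge between $x\ne\varnothing$ and its parent has initial conductance $c_x$.
The root is joined to an additional vertex $*$ by an edge of conductance $1$.

The schedule is the following. The vertex $*$ is never opened and its edge never
changes. The vertices of $\cT$ are opened one at a time, depth first: $v$ is
followed by all of $\cT_{vn}$, then by all of $\cT_{v(n-1)}$, and so on down to
$\cT_{v1}$. From the phase of $x$ on, the edge between $x$ and its parent has
conductance $c_x/\kappa$. The walk starts at the root, and it ends at $*$. We say
that $x$ is {\em occupied} if the walker is at $x$ when the phase of $x$ begins.

\begin{lemma}
\label{percolation}
The set of occupied vertices has the law of the cluster of the root in
independent bond percolation on $\cT$ with parameter $\frac12$.
\end{lemma}

\begin{proof}
During the phases of $\cT_v$ nothing changes outside $\cT_v$. We claim that during
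these phases the effective conductance between $v$ and the closed vertices outside
$\cT_v$ is $C_v$. This is clear for the root. Assume it for $v$, and consider the
phases of $\cT_{vi}$. The subtrees $\cT_{vj}$ with $j>i$ are completely open, and
the vertices $vj$ with $j<i$ are closed. So the effective conductance between $v$
and the closed vertices outside $\cT_{vi}$ is
\begin{equation}
\label{half}
C_v+c_{v1}+\dots+c_{v(i-1)}=c_{vi}.
\end{equation}
In series with the weakened edge $c_{vi}/\kappa$ this gives
$c_{vi}/(1+\kappa)=C_{vi}$, as claimed.

If $v$ is not occupied, the walker does not move during the phases of $\cT_v$, and
no vertex of $\cT_v$ is occupied. We show by induction on $L-|v|$ that, given the
past and given that $v$ is occupied, the occupied part of $\cT_v$ is a percolation
cluster of $v$. There is nothing to prove for $|v|=L$.

Let $|v|<L$ and let $O_i$ be the occupied part of $\cT_{vi}$. At the beginning of
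the phase of $vi$, put $Y_i=j$ if the walker is at $vj$, and $Y_i=0$ if it is
outside $\cT_v$. Let $\pi_i$ be the probability on $\{0,\dots,i\}$ proportional to
$(C_v,c_{v1},\dots,c_{vi})$. By \eqref{half}, $\pi_i(i)=\frac12$, and $\pi_i$
conditioned on $\{0,\dots,i-1\}$ is $\pi_{i-1}$. We check by downward induction on
$i$ that $Y_i$ has law $\pi_i$ and is independent of $(O_j)_{j>i}$.

For $i=n$ this is \eqref{parallel}. Assume it for some $i\ge2$. If $Y_i<i$, then
$O_i$ is empty and $Y_{i-1}=Y_i$. If $Y_i=i$, consider the excursions from $v$
during the phases of $\cT_{vi}$ whose first step is not to $vi$. They are
independent and identically distributed. The first one which reaches a closed
vertex determines $Y_{i-1}$, and no vertex is added to $O_i$ afterwards. By
\eqref{parallel}, its outcome has law $\pi_{i-1}$, independently of all that
happened before this excursion. In both cases the conditional law of $Y_{i-1}$
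given $(O_j)_{j\ge i}$ is $\pi_{i-1}$, as required.

Consequently, given $(O_j)_{j>i}$, the set $O_i$ is empty with probability
$\frac12$. Otherwise it is a percolation cluster of $vi$, by the induction
hypothesis on the height.
\end{proof}

Thus $x$ is occupied with probability $p_x=2^{-|x|}$. We attach to $x$ the weight
$q_x=p_x/C_x$. By \eqref{defc}, $q_\varnothing=1$ and
$q_{vi}=\lambda2^{1-i}q_v$. Hence
\begin{equation}
\label{sums}
\sum_{i=1}^np_{vi}q_{vi}=\gamma\,p_vq_v,\qquad
\sum_{i=1}^np_{vi}q_{vi}^2=\mu\,p_vq_v^2,
\end{equation}
where
$$
\gamma=\lambda(1-2^{-n}),\qquad
\mu=\frac{\lambda^2}2\sum_{i=1}^n4^{1-i}\le\frac{2\lambda^2}3\le\frac34 .
$$
Since $\lambda>1$, we have $\gamma>1$ for large $n$. In the following, $w$ always
denotes a leaf, i.e., a word of length $L$. From
$c_wq_w^2=2\lambda p_wq_w$ we get
\begin{equation}
\label{sigma}
\sum_wc_wq_w^2=2\lambda\gamma^L.
\end{equation}

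\begin{lemma}
\label{moments}
Assume that $\gamma>1$. Let $Z$ be the sum of $q_w$ over the occupied leaves, and
let $N_w$ be the total number of steps along the edge at $w$. Then
$$
\PP\bigl(Z<2^{-n}\gamma^L\bigr)\le\Bigl(\frac{31}{32}\Bigr)^n
\qquad\mbox{and}\qquad
\sum_wq_w^2\,\EE N_w\le17\gamma^L.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{percolation}, $W_L:=\gamma^{-L}Z$ is a multiplicative cascade, and we
use the usual second moment argument (cf.\ \cite{KP}). In law,
$$
W_L=\sum_{i=1}^n\frac{\lambda2^{1-i}}\gamma\,\xi_iW_{L-1}^{(i)},\qquad W_0=1,
$$
where the $\xi_i$ are uniform on $\{0,1\}$, the $W^{(i)}_{L-1}$ are copies of
$W_{L-1}$, and all these variables are independent. So $\EE W_L=1$ and
$\EE W_L^2\le1+\mu\gamma^{-2}\EE W_{L-1}^2$, whence $\EE W_L^2\le4$ for all $L$. By
the Paley--Zygmund inequality, $\PP(W_{L-1}\ge\frac12)\ge\frac1{16}$. Since
$\lambda\ge\gamma$, each of the $n$ independent terms above is at least $2^{-n}$
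with probability at least $\frac1{32}$. This proves the first estimate.

For the second one, give each step from $x$ the weight $1$ divided by the total
conductance at $x$ in the current phase, and let $U(x)$ be the expected sum of
these weights. Over phases in which an edge at $x$ does not change, the expected
number of steps from $x$ along it is its conductance times the corresponding part
of $U(x)$. There is exactly one step to $*$, so $U(\varnothing)=1$.

Let $x$ have parent $v$. Write $U(v)=U^-+U^+$, where $U^-$ comes from the phases
before that of $x$. In those phases there is one step from $v$ to $x$ if $x$ is
occupied and none otherwise, and there is no step from $x$. In the remaining
phases the steps from $x$ to $v$ outnumber those from $v$ to $x$ by one if $x$ is
occupied, and otherwise the two numbers are equal. Therefore
$$
c_xU^-=p_x,\qquad\frac{c_x}\kappa\bigl(U(x)-U^+\bigr)=p_x .
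$$
It follows that $U(x)=U(v)+(\kappa-1)p_x/c_x\le U(v)+q_x$. So
$U(w)\le\sum_{y\le w}q_y$, the sum being over all prefixes $y$ of $w$. Finally
$\EE N_w=2(c_w/\kappa)U(w)$, and \eqref{sums} gives
$$
\sum_wq_w^2\,\EE N_w\le4\lambda\sum_wp_wq_w\sum_{y\le w}q_y
=4\lambda\sum_{d=0}^L\mu^d\gamma^{L-d}\le16\lambda\gamma^L\le17\gamma^L.\qedhere
$$
\end{proof}

We will let the walker move sideways by an amount proportional to $q_w$ each time
it uses the edge at $w$. Its drift is then of order $Z$, that is $\gamma^L$. By
\eqref{sigma}, the distance over which the static network conducts is only of
order $\gamma^{L/2}$.

\begin{proof}[Proof of Theorem~\ref{valve}]
In Steps 1 and 2 we keep the assumption $\theta\ge\frac9{10}$. Fix $n$ such that
$\gamma>1$ and $(31/32)^n\le\eta/8$, and put $\beta=\frac{1-\theta}{1+\theta}$.

\step{1} We add a transversal coordinate. For a leaf $w$, the weight $q_w$ is
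$\lambda^L$ times a power of $2$. So, given $L$, we can choose $H>0$ such that all
$h_w:=Hq_w$ are integers, and so large that
$$
\ell:=\bigl\lfloor\tfrac14\beta2^{-n}H\gamma^L\bigr\rfloor
\ge\tfrac18\beta2^{-n}H\gamma^L.
$$
Put $h_x=0$ if $x$ is not a leaf. Note that
\begin{equation}
\label{eps}
\varepsilon_L:=\frac{H^2\gamma^L}{\ell^2}\le64\cdot4^n\beta^{-2}\gamma^{-L}
\longrightarrow0\quad\mbox{as }L\to\infty.
\end{equation}

For $N>4\ell$ consider the vertex set $(\cT\cup\{*\})\times\ZZ/N\ZZ$. Join
$(\varnothing,s)$ to $(*,s)$ with conductance $1$. If $x$ has parent $v$, join
$(v,s)$ to $(x,s+h_x)$ by a {\em plus edge} and to $(x,s-h_x)$ by a
{\em minus edge}, each of conductance $c_x/2$. The classes are the sets
$\{x\}\times\ZZ/N\ZZ$, $x\in\cT$, in the same order as before. From the phase of $x$
on, the plus edges between the copies of $v$ and of $x$ are multiplied by $\theta$.
No other edge changes. Since $\frac{1+\theta}2=\frac1\kappa$, the first coordinate
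of the scheduled walk from $(\varnothing,s)$ is the walk on the tree studied above.

Let $\Delta\in\ZZ$ be the sum of the increments $\pm h_x$ of the second coordinate
until the first coordinate reaches $*$. Its law depends neither on $s$ nor on $N$.
Given the path of the first coordinate, these increments are independent. A step to
the leaf $w$ before the phase of $w$ has mean increment $0$. From that phase on, a
step to $w$ has mean increment $-\beta h_w$, and a step away from $w$ has mean
increment $\beta h_w$. As we saw in the proof of Lemma~\ref{moments}, the steps of
the last kind are in excess by one if $w$ is occupied, and not at all otherwise.
So the conditional mean of $\Delta$ is $\beta HZ$, and its conditional variance is
at most $\sum_wh_w^2N_w$. By Lemma~\ref{moments},
$$
\EE(\Delta-\beta HZ)^2\le17H^2\gamma^L.
$$
If $Z\ge2^{-n}\gamma^L$, then $\beta HZ\ge4\ell$. Lemma~\ref{moments} and
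Chebyshev's inequality therefore yield
$\PP(\Delta<2\ell)\le\eta/8+5\varepsilon_L$. We take $N$ so large that
$\PP(\Delta>N-2\ell)\le\eta/8$. Then
\begin{equation}
\label{drift}
\PP\bigl(2\ell\le\Delta\le N-2\ell\bigr)\ge1-\frac\eta4-5\varepsilon_L.
\end{equation}

\step{2} We attach the terminals. Let $I=\{1,\dots,\ell\}\subset\ZZ/N\ZZ$.
Identify all $(*,s)$ with $s\in I$ to one vertex $a'$, and all $(*,s)$ with
${\rm dist}(s,I)\ge\ell$ to one vertex $b'$. Let
$$
\phi(s)=\min\bigl\{1,{\rm dist}(s,I)/\ell\bigr\}.
$$
Then $\sum_s|\phi(s+1)-\phi(s)|^2=2/\ell$, and so
$\sum_s|\phi(s+h)-\phi(s)|^2\le2h^2/\ell$ for every integer $h$. We use
$(x,s)\mapsto\phi(s)$ in \eqref{dirichlet}. By \eqref{sigma},
\begin{equation}
\label{small}
\cC_c(a',\{b'\})\le\frac2\ell\sum_wc_wh_w^2
=\frac{4\lambda H^2\gamma^L}\ell\le5\varepsilon_L\,\ell.
\end{equation}

Join new vertices $a$ and $b$ to $a'$ and $b'$ respectively, by edges of constant
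conductance $\rho=\eta\ell/4$. Put the class $\{a'\}$ before all others. Add a last
class consisting of $b'$ and of the vertices $(*,s)$ which have not been identified.

Start the scheduled walk at $a'$. The edges from $a'$ to $\{\varnothing\}\times I$
have total conductance $\ell$. So the first step goes to $a$ with probability at
most $\eta/4$, and otherwise to some $(\varnothing,s)$ with $s\in I$. From there the
walk is that of Step~1 until its first coordinate reaches $*$. On the event in
\eqref{drift} it does so at $b'$, where it waits for the last phase. In that phase,
by \eqref{parallel} and \eqref{small}, it reaches $a'$ before $b$ with probability
at most $5\varepsilon_L\ell/\rho=20\varepsilon_L/\eta$. Altogether it fails to end
at $b$ with probability at most
$$
\frac\eta2+5\varepsilon_L+\frac{20\varepsilon_L}\eta .
$$
By \eqref{eps} we can choose $L$ such that this is less than $\eta$. Now divide all
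conductances by $\rho$, which does not affect the walk, and discard the vertices not
connected to $a$. Then (a) and (c) hold. Also
$\cC_c(a,\{b\})\le20\varepsilon_L/\eta<\eta$, which is (b).

\step{3} It remains to make three adjustments. First, if $\theta<\frac9{10}$, we
start from the valve for the factor $\frac9{10}$. We split each edge which is to be
weakened into two parallel edges, carrying the fractions $\alpha$ and $1-\alpha$ of
its conductance, where $\alpha(1-\theta)=\frac1{10}$. Multiplying only the first of
them by $\theta$ has the same effect as before.

Next we replace every vertex $x\ne a,b$ by a path with one vertex for each edge at
$x$. These vertices belong to the class of $x$, and the edges of the path have
constant conductance $M$. The degree is now at most $3$, and (b) still holds since
contracting the paths gives back the old network. As $M\to\infty$, the edge by which
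the walk leaves an open path is asymptotically chosen proportionally to its
conductance, wherever the path was entered. So the exit distribution of each of the
finitely many phases converges to the old one, and (c) holds for large $M$.

Finally, the quantities in (b) and (c) are continuous in the initial conductances,
and both inequalities are strict. We may therefore replace the resistances by nearby
dyadic rationals, leaving the edge at $a$ unchanged.
\end{proof}

\begin{remark}
The direction of monotonicity enters through the inequality $\gamma>1$. If the edges
were strengthened, we would have $\kappa<1$ and $\gamma<1$, and \eqref{eps} would
fail. This agrees with Proposition~\ref{increasing}.
\end{remark}


\section{Recurrence and transience for decreasing rates}
\label{examples}

We can now disprove (D1) and (D2). By the type of a graph we mean that of its simple
random walk. By Rayleigh's theorem this is also the type of every conductance with
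values in $\{1,\theta\}$.

\begin{theorem}
\label{main}
Let $0<\theta<1$. In each of the following two cases there exist an infinite
connected graph of degree at most $4$ and deterministic decreasing rates, with
$c_0=1$ and $c_t(e)\in\{1,\theta\}$, having the stated property for every starting
vertex.
\begin{enumerate}
\item The graph is recurrent and $X$ is transient.
\item The graph is transient and $X$ is recurrent.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{realize} it suffices to find suitable scheduled networks. We
build them from the valves of Theorem~\ref{valve}, multiplied by powers of $2$. The
classes of each valve are consecutive and keep their order. Before these phases the
valve has its initial conductances, and after them it keeps its final ones. In both
networks the degree is at most $3$ and the resistances are dyadic.

\medskip

\noindent
1. Take vertices $o=y_0,y_1,y_2,\dots$. For $m\ge1$ insert a $2^{-m}$-valve with
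$a=y_{m-1}$ and $b=y_m$, and multiply its conductances by $2^m$. Each valve then has
effective conductance less than $1$, so the network is recurrent. We open $y_0$,
then the classes of the first valve, then $y_1$, then the classes of the second
valve, and so on.

Start the scheduled walk anywhere and in any phase. For all large $m$ it is at $y_m$
when the phase of $y_m$ begins, because $y_m$ is the only closed vertex adjacent to
the previously opened set. This phase ends when the walker crosses the edge of
conductance $2^{m+1}$ into the next valve. By \eqref{parallel}, it visits $y_{m-1}$
before that with probability at most $2^{-m-1}$. By property (c), it afterwards
returns to $y_m$ before reaching $y_{m+1}$ with probability at most $2^{-m-1}$. Thus
a visit to $o$ between the openings of $y_m$ and $y_{m+1}$ has probability at most
$2^{-m}$. By the Borel--Cantelli lemma, $o$ is visited finitely often.

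\medskip

\noindent
2. Take two rays $o=x_0,x_1,x_2,\dots$ and $o=y_0,y_1,y_2,\dots$ with the constant
conductances
$$
c(x_{m-1}x_m)=8^{-m},\qquad c(y_{m-1}y_m)=2^m.
$$
For $m\ge1$ insert an $\eta_m$-valve with $a=y_m$ and $b=x_m$, where
$\eta_m=2^{-m-2}64^{-m}$, and multiply its conductances by $2^{m+2}$. Its effective
conductance is then less than $64^{-m}$. The network is transient since the second
ray is. We first open $o$. For $m=1,2,\dots$, {\em stage $m$} consists of the phase
of $y_m$, the phases of the $m$-th valve, and the phase of $x_m$.

Wherever the scheduled walk starts, for all large $m$ it is at $x_m$ or at $y_m$
when stage $m$ begins. In the first case it waits at $x_m$. In the second case its
first step enters the valve with probability $\frac47$, and then it reaches $x_m$
before returning to $y_m$ with probability at least $\frac12$. So, given the past,
it is at $x_m$ at the beginning of the phase of $x_m$ with probability at least
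$\frac14$.

In that phase, stop the walk from $x_m$ when it reaches
$\{o,x_{m+1},y_1,\dots,y_m\}$. To find where it stops, we replace the $j$-th valve,
$j\le m$, by a single edge of conductance less than $64^{-j}$. For
$D=\{x_1,\dots,x_m\}$, \eqref{green} gives
$g^D(x_m,x_j)\le8+\dots+8^j\le\frac87\,8^j$. Hence the walk stops at a vertex other
than $o$ with probability at most
$$
\frac87\,8^m\,8^{-m-1}+\sum_{j=1}^m\frac87\,8^j\,64^{-j}
\le\frac17+\frac8{49}<\frac12 .
$$
Given the past, $o$ is therefore visited during stage $m$ with probability at least
$\frac18$, for all large $m$. It follows that $o$ is almost surely visited infinitely
often.
\end{proof}

We finally turn to discrete time, the setting of \cite[Question~7.4]{ABGK}. Given
rates $c_t\le1$ on a graph of degree at most $4$, we keep the total conductance at
each vertex equal to $8$ by means of a loop. The transition matrices are
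\begin{equation}
\label{lazy}
P_t(x,y)=\tfrac18c_t(xy)\quad(xy\in E),\qquad
P_t(x,x)=1-\tfrac18\sum_{y:\,xy\in E}c_t(xy),
\end{equation}
for $t=0,1,2,\dots$. They are symmetric, so they share the counting measure as
stationary measure. Monotonicity refers to the edges of the graph; if the loops were
monotone in the same direction, fixed vertex weights would force all conductances to
be constant.

\begin{theorem}
\label{discrete}
Theorem~\ref{main} also holds for the Markov chain with the transition matrices
\eqref{lazy}.
\end{theorem}

\begin{proof}
Continuous time was used only in Proposition~\ref{realize}. For the chain
\eqref{lazy}, the moves inside a wire or a trap are still those of simple random
walk. At a vertex of the fibre over $v$ and at a time $t\in[t_k,t_{k+1})$, the next
step enters the trap with probability $\frac18$, and it starts a passage through the
wire $e$ with probability $\frac18\,2^{-d_v}c^k(e)$. These are the rates used in that
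proof, divided by $8$, and only their ratios matter. The times $t_k$ are integers.
So, with $n_k$ and $t_k$ chosen for the chain \eqref{lazy}, Steps 2 and 3 of that
proof apply without change.
\end{proof}


\end{document}
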